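# Elliptic Lanczos coefficients for 1-matrix quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$n$ Lanczos coefficients of planar 1-matrix quantum mechanics (1-MQM). The result holds for every anharmonic even polynomial potential with nonnegative coefficients and every even or odd polynomial single-trace operator. In the ground state, $a_n/n$ and $b_n/n$ tend to explicit constants. In a thermal state they approach explicit elliptic functions of $n$. For the Wightman inner product this gives two linear branches whose slopes are theta constants. For the ordinary thermal inner product, any number of branches can occur. The Krylov complexity is nevertheless bounded and analytic at all real times.

## I. Introduction

Krylov complexity measures how far a Heisenberg operator has spread along the basis that the Lanczos algorithm builds from it. The Lanczos coefficients $b_n$ are conjectured to grow linearly in generic many-body systems [2], but linear growth also occurs without chaos [3]. For conformal field theories on a sphere, Avdoshkin, Dymarsky and Smolkin [4] observed that the even and odd coefficients have different slopes. They related one combination of the slopes to the pole of the correlator, and left the determination of the slopes open.

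Vardian [1] computed Lanczos coefficients numerically for $\operatorname{Tr}M^2$ in quartic 1-MQM at large $N$. That work found linear growth in the ground state and two linear branches in the thermal state. It asked why the branches appear, whether there can be more than two, and how the complexity behaves beyond its radius of convergence.

We answer these questions for a whole class of potentials and operators. Let $\Omega$ be twice the frequency of the classical orbit at the Fermi energy. Let $\tau$ be the imaginary time that this orbit needs to go from its turning point to infinity.

- In the ground state, $b_n/n\to\Omega/(2\sinh\Omega\tau)$ and $a_n/n\to\Omega\coth\Omega\tau$.
- In a thermal state, $a_n/n$ and $b_n/n$ follow a rotation on a circle, whose rotation number and phase we compute.
- For the Wightman product the rotation number is $1/2$. The two slopes are $\frac\Omega2\vartheta_3^2$ and $\frac\Omega2\vartheta_2^2$, with nome $e^{-\Omega(2\tau+\beta/2)}$.
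- For the ordinary thermal product the rotation number is $2\tau/(4\tau+\beta)$. There are exactly $J$ branches at $\beta=2(J-2)\tau$, for every $J\ge3$.

The closest mathematical results concern particular weights. Stieltjes and Carlitz solved weights built from Jacobi elliptic functions [5]. Zhedanov extended these to elliptic solutions of the Toda chain [6], which we use as a reference model. For the weight $e^{2tl-2\gamma|l|}$ on the integers, theta-function asymptotics were found by Zinn-Justin [7] and proved by Bleher and Liechty [8], with a sharper error than ours. Quasiperiodic Lanczos coefficients are also known for bounded spectra with several bands [9].

The weights of 1-MQM are not of these forms. They have missing sites and power-law prefactors, and in general only their tails are known. Our main tool, Theorem 1, needs only this information. It also gives the slopes left open in [4].

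Section II fixes the notation. Section III treats the solvable example and states Theorem 1. Section IV finds the spectral weights of 1-MQM, and Section V derives their Lanczos coefficients. Section VI treats the complexity. Theorem 1 is proved in the Appendix.

## II. Krylov complexity

### A. Inner products and orthogonal polynomials

For $\rho=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$ and $0\le s\le1$, define

$$(O_1|O_2)=\operatorname{Tr}\big(\rho^{1-s}O_1^\dagger\rho^{s}O_2\big).\tag{1}$$

The choice $s=1/2$ is the Wightman product used in [1], and $s=0$ is the ordinary thermal product. In the ground state we use $\langle0|O_1^\dagger O_2|0\rangle$. All our correlators have the form

$$C(t)=(O(t)|O)=\sum_{x\in\mathbb Z+\chi}w(x)e^{-i\Omega xt},\qquad w\ge0,\quad\chi\in\{0,\tfrac12\}.\tag{2}$$

Let $P_n$ be the monic orthogonal polynomials of $w$, let $h_n=\|P_n\|^2$, and let $\pi_n=P_n/\sqrt{h_n}$. Among monic polynomials of degree $n$, $P_n$ has the least norm. The recurrence coefficients are

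$$a_n[w]=\sum_x x\,\pi_n(x)^2w(x),\qquad b_n[w]^2=h_n/h_{n-1}.\tag{3}$$

The Lanczos coefficients of $O$ are $a_n=\Omega a_n[w]$ and $b_n=\Omega b_n[w]$. When $w$ has total mass one, the Krylov wavefunction (up to phases) and the complexity are

$$\phi_n(t)=\langle\pi_n,e^{i\Omega tx}\rangle,\qquad C_K(t)=\sum_n n|\phi_n(t)|^2.\tag{4}$$

### B. An approximation lemma

Let $\Pi_n$ be the polynomials of degree less than $n$. The following estimate uses the generating function of the Meixner–Pollaczek polynomials.

**Lemma 1.** *Let $\sigma>0$ and suppose $M_\sigma=\sum_xw(x)e^{\sigma|x|}<\infty$. For $|\operatorname{Im}t|<\sigma/2$, put $z=\tanh(\pi t/2\sigma)$. Then $|z|<1$, and in $L^2(w)$*

$$\operatorname{dist}(e^{itx},\Pi_n)^2\le M_\sigma\frac{|z|^{2n}}{1-|z|^2}.\tag{5}$$

*Proof.* Write $e^{itx}=\exp\big(\frac{2i\sigma x}{\pi}\operatorname{artanh}z\big)=\sum_kc_k(x)z^k$. Each $c_k$ is a polynomial of degree at most $k$. On the unit disc $|\operatorname{Im}\operatorname{artanh}z|<\pi/4$, so this function is bounded by $e^{\sigma|x|/2}$. Parseval's identity gives $\sum_k|c_k(x)|^2\le e^{\sigma|x|}$. Apply Cauchy–Schwarz to the terms with $k\ge n$, and sum over $x$. ∎

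## III. Solvable example: an elliptic weight

### A. Exact coefficients

Fix $0<u<\kappa$ and define

$$\theta(y)=2\sinh\frac y2\prod_{l\ge1}\frac{(1-e^{y-l\kappa})(1-e^{-y-l\kappa})}{(1-e^{-l\kappa})^2},\qquad\Theta(y)=-i\theta(y+i\pi).$$

Put $\zeta=\theta'/\theta$ and $Z=\Theta'/\Theta$. Both are odd and $2\pi i$-periodic, and both increase by $1$ under $y\to y+\kappa$. Define the $\kappa$-periodic functions $A$ and $B>0$ by

$$A(y)=2\zeta(u)-\frac u\kappa-Z(y+u)+Z(y),\tag{6}$$

$$B(y)^2=Z'(y)-\zeta'(u)=\sum_{l\in\mathbb Z}\left[\frac1{4\cosh^2\frac{y-l\kappa}2}+\frac1{4\sinh^2\frac{u-l\kappa}2}\right].\tag{7}$$

The Weierstrass addition formula [10] gives

$$B(y)^2=\frac{\Theta(y+u)\Theta(y-u)}{\Theta(y)^2\theta(u)^2}.\tag{8}$$

Up to a constant, $Z'(y)$ equals $-\wp(y+i\pi)$, so $Z''\ne0$ on $(0,\kappa/2)$. The Fourier coefficients of $Z'$ are positive, so its maximum is at $0$. Hence $B$ is even and strictly decreasing on $[0,\kappa/2]$. It also follows, by concavity, that the odd periodic function $\tilde Z(y)=Z(y)-y/\kappa$ is positive on $(0,\kappa/2)$.

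Kronecker's identity [10] states that

$$\sum_{j\in\mathbb Z}\frac{e^{-ju}}{1+e^{-v-j\kappa}}=\frac{\Theta(u+v)}{\theta(u)\Theta(v)}.$$

The Hankel determinants $D_n=h_0\cdots h_{n-1}$ of this weight satisfy the Toda equation $D_{n+1}D_{n-1}=D_n^2\,\partial_u^2\log D_n$. By (7), (8) and induction,

$$D_n=\Big(\prod_{k<n}k!\Big)^2\frac{\Theta(nu+v)}{\Theta(v)\,\theta(u)^{n^2}}.$$

This is Zhedanov's solution [6]. Now use $a_n[w]=-\partial_u\log h_n$ and shift the lattice by $\chi$. The weight $w^0(x)=e^{-ux}/(1+e^{-\kappa x})$ on $\mathbb Z+\chi$ then has

$$a_n[w^0]=nA(nu+\chi\kappa)+O(1),\qquad b_n[w^0]=nB(nu+\chi\kappa).\tag{9}$$

### B. The spectral curve

Consider the elliptic function of order two

$$z(\delta)=\zeta(\delta)+\zeta(u-\delta)-u/\kappa=z(u-\delta).\tag{10}$$

It is real on the two circles $\operatorname{Re}\delta=u/2$ and $\operatorname{Re}\delta=(u-\kappa)/2$, taken modulo $2\pi i$. It maps them onto disjoint intervals $E_+$ and $E_-$. The involution $\delta\mapsto u-\delta$ exchanges the two cylinders bounded by these circles. So $z$ maps the cylinder containing $\delta=0$ conformally onto the complement of $E=E_+\cup E_-$. We write $\delta(z)$ for the inverse map, with $\delta(\infty)=0$.

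The segment $\delta=y+i\pi$ is mapped onto the gap between the intervals. On it, $z=\tilde Z(y)+\tilde Z(u-y)$. This is positive at $y=u/2$ and negative at $y=(u-\kappa)/2$. Thus $0$ lies in the gap, with $E_+$ on its right, and there is a unique $y_0$ such that

$$Z(y_0)+Z(u-y_0)=\frac u\kappa,\qquad\frac{u-\kappa}2<y_0<\frac u2.\tag{11}$$

The function $\operatorname{Re}\delta(z)$ is harmonic off $E$, vanishes at infinity, and is constant on each interval. It is therefore the potential of a finite signed measure $\eta$ on $E$:

$$\operatorname{Re}\delta(z)=\int\log|z-x|\,d\eta(x),\qquad\eta(E_\pm)=\mp1,\qquad\int\log|x|\,d\eta=y_0.\tag{12}$$

The masses follow because $\operatorname{Im}\delta$ changes by $2\pi$ around each interval and $\operatorname{Re}\delta$ is largest on $E_+$. The last equality is the case $z=0$.

### C. General weights with exponential tails

**Theorem 1.** *Let $w\ge0$ be a weight on $\mathbb Z+\chi$. Let $p\in\mathbb R$ and $C_\pm,\kappa_\pm>0$.*

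*(i) Suppose that $w(x)\sim C_\pm|x|^pe^{-\kappa_\pm|x|}$ as $x\to\pm\infty$, and that $w$ vanishes at exactly $r$ sites. Put $u=\kappa_+$ and $\kappa=\kappa_++\kappa_-$. Then*

$$a_n[w]=nA(nu+v)+o(n),\qquad b_n[w]=nB(nu+v)+o(n),$$

$$v=\log(C_-/C_+)+\chi\kappa+ru+(p-2r)y_0.\tag{13}$$

*(ii) Suppose that $w(x)=0$ for $x<0$ and $w(x)\sim C_+x^pe^{-ux}$ as $x\to+\infty$, with $u>0$. Then $a_n[w]/n\to\coth(u/2)$ and $b_n[w]/n\to1/(2\sinh(u/2))$.*

No smoothness or analyticity of $w$ is assumed. The proof is in the Appendix.

## IV. Matrix quantum mechanics

### A. The planar correlator

We take the singlet sector of $H=\operatorname{Tr}\big(\frac12P^2+NV(M/\sqrt N)\big)$, with

$$V(\xi)=\sum_{k=1}^dc_k\xi^{2k},\qquad c_k\ge0,\quad c_d>0,\quad d\ge2.\tag{14}$$

The operator is $O=\operatorname{Tr}f(M/\sqrt N)$ with its mean subtracted. Here $f$ is a real even or odd polynomial of degree $m\ge1$.

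The eigenvalues of $M$ are free fermions [11]. Let $\Lambda$ be the turning point at the Fermi energy. Let $\xi(t)$ solve $\ddot\xi=-V'(\xi)$ with $\xi(0)=\Lambda$ and $\dot\xi(0)=0$, and let $2\pi/\omega$ be its period. Set

$$f(\xi(t))=\sum_lf_le^{-il\omega t},\qquad\Omega=2\omega,\qquad\tau=\int_\Lambda^\infty\frac{d\xi}{\sqrt{2(V(\xi)-V(\Lambda))}}.\tag{15}$$

The coefficients $f_l=f_{-l}$ are real and vanish unless $l\equiv m\pmod2$.

As $N\to\infty$ at fixed $\beta$, collective field theory [11] gives free bosons $\alpha_l$ of frequency $l\omega$, with $O=\sum_{l\ge1}\sqrt l\,f_l(\alpha_l+\alpha_l^\dagger)$. As in [1], we take this standard limit as the definition of the planar theory. The thermal correlator is then (2), with $\chi\equiv m/2\pmod1$ and

$$w(x)=2xf_{2x}^2\,\frac{e^{-s\beta\Omega x}}{1-e^{-\beta\Omega x}}\qquad(x\ne0),\tag{16}$$

and with no mass at $x=0$. In the ground state, $w(x)=2xf_{2x}^2$ for $x>0$ and $w(x)=0$ otherwise.

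### B. General potential

**Lemma 2.** *As $l\to\infty$ with $l\equiv m\pmod2$, we have $f_l\sim c\,l^{m/(d-1)-1}e^{-l\omega\tau}$ for some $c\ne0$.*

*Proof.* We first locate the nearest singularities of $\xi(t)$. Energy conservation gives $\dot\xi^2=(\Lambda^2-\xi^2)G(\xi)$. By (14), $G$ is a nonconstant even polynomial with nonnegative coefficients, and $G(0)>0$.

Define $\psi\ge0$ by $|\xi-\Lambda|+|\xi+\Lambda|=2\Lambda\cosh\psi$. Then $|\xi|\le\Lambda\cosh\psi$, and $|\nabla\psi|=|\xi^2-\Lambda^2|^{-1/2}$ wherever $\psi>0$. Put

$$T(\psi)=\int_0^\psi G(\Lambda\cosh\psi')^{-1/2}\,d\psi',\qquad\text{so that }T(\infty)=\tau.$$

Continue the solution along $t=t_0+iy$, with $t_0$ real and $y\ge0$. Wherever $\psi>0$,

$$\frac{dT}{dy}\le\left(\frac{|G(\xi)|}{G(\Lambda\cosh\psi)}\right)^{1/2}\le1.$$

Hence $T\le y$. So $\xi$ and $\dot\xi$ stay finite, and the solution continues, for all $y<\tau$.

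If $t_0\notin(\pi/\omega)\mathbb Z$, then $|\xi(t_0)|<\Lambda$, and the second inequality is strict for small $y$. In that case the solution continues beyond $y=\tau$. The only possible singularities with $0\le\operatorname{Im}t\le\tau$ are therefore the points $i\tau+(\pi/\omega)\mathbb Z$.

On the imaginary axis,

$$\tau+it=\int_\xi^\infty\frac{d\xi'}{\sqrt{2(V(\xi')-V(\Lambda))}}=c'\xi^{1-d}\big(1+O(\xi^{-2})\big),$$

and the bracket is a convergent series in $\xi^{-2}$. Thus $1/\xi$ is a holomorphic function of $(\tau+it)^{1/(d-1)}$ with a simple zero. It follows that $f(\xi(t))\sim c''(\tau+it)^{-m/(d-1)}$ in a slit neighbourhood of $i\tau$, with $c''\ne0$.

Since $\xi(t+\pi/\omega)=-\xi(t)$, the two singularities in each period contribute equally when $l\equiv m$. Singularity analysis [12] in the variable $e^{-i\omega t}$ now gives the claim. ∎

By Lemma 2, the weight (16) satisfies the hypothesis of Theorem 1(i), with

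$$C_+=C_-,\qquad p=\frac{2m}{d-1}-1,\qquad u=\Omega(2\tau+s\beta),\qquad\kappa=\Omega(4\tau+\beta).\tag{17}$$

The ground-state weight satisfies the hypothesis of Theorem 1(ii), with $u=2\Omega\tau$.

### C. Quartic potential

For $V=\xi^2+g\xi^4$, the orbit is $\xi=\Lambda\operatorname{cn}(\gamma t,k)$, where

$$\gamma^2=2+4g\Lambda^2,\qquad k^2=\frac{g\Lambda^2}{1+2g\Lambda^2}<\frac12,\qquad\Omega=\frac{\pi\gamma}{K},\qquad\tau=\frac{K'}\gamma.\tag{18}$$

Here $K$ and $K'$ are the complete elliptic integrals of modulus $k$. For $O=\operatorname{Tr}M^2$, the Fourier series of $\operatorname{cn}^2$ gives $f_{2x}\propto x/\sinh(\Omega\tau x)$. So $\chi=0$, $p=3$ and $r=1$.

The correlator printed in [1] uses the level spacing $\omega$ where we have $2\omega$, and it differs in subleading terms. Its weights have tails of the same form, so Theorem 1 applies to it as well.

## V. Lanczos coefficients of 1-MQM

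### A. The ground state

Theorem 1(ii) and Lemma 2 give the following.

**Theorem 2.** *For every potential (14) and every even or odd $f$, the ground-state coefficients satisfy*

$$\lim_{n\to\infty}\frac{a_n}n=\Omega\coth\Omega\tau,\qquad\lim_{n\to\infty}\frac{b_n}n=\frac{\Omega}{2\sinh\Omega\tau}.$$

The slopes do not depend on the operator. The negative $a_n$ in [1] come from the opposite sign convention for the moments.

### B. The thermal state

Theorem 1(i) and (17) give our main result.

**Theorem 3.** *Take any potential (14), any even or odd $f$, any $\beta>0$ and any $s\in[0,1]$. Let $p,u,\kappa$ be as in (17), and let $r$ be the finite number of zeros of (16) on $\mathbb Z+\chi$. Then*

$$a_n=\Omega nA(y_n)+o(n),\qquad b_n=\Omega nB(y_n)+o(n),$$

$$y_n=(n+r)u+\chi\kappa+(p-2r)y_0.\tag{19}$$

At each step the point $y_n$ turns around the circle $\mathbb R/\kappa\mathbb Z$ by the fraction

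$$\nu=\frac u\kappa=\frac{2\tau+s\beta}{4\tau+\beta}.\tag{20}$$

The Wightman product has $\nu=1/2$ at every temperature. This explains the two branches seen in [1].

**Corollary 1.** *Let $s=1/2$ and $q=e^{-\Omega(2\tau+\beta/2)}$. Then $a_n=0$. The ratio $b_n/n$ tends to $\alpha_o$ along odd $n$ and to $\alpha_e$ along even $n$, where*

$$\alpha_o=\frac\Omega2\Big(\sum_{j\in\mathbb Z}q^{j^2}\Big)^2,\qquad\alpha_e=\frac\Omega2\Big(\sum_{j\in\mathbb Z}q^{(j+1/2)^2}\Big)^2.\tag{21}$$

*Proof.* Here $u=\kappa/2$, so $y_0=0$. The weight is even and has no mass at $0$. Hence $a_n=0$, and $r$ is odd for $\chi=0$ and even for $\chi=1/2$. In both cases $y_n\equiv(n+1)\kappa/2\pmod\kappa$. Formula (8) and Jacobi's product formulas give $B(0)=\vartheta_3(q)^2/2$ and $B(\kappa/2)=\vartheta_2(q)^2/2$. ∎

Let $\tilde k$ be the modulus with nome $q$. Then $\alpha_o=\Omega K(\tilde k)/\pi$ and $\alpha_e=\tilde k\alpha_o$. Gauss's formula for the arithmetic–geometric mean gives

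$$\operatorname{AGM}(\alpha_o,\alpha_e)=\frac\pi{\beta+4\tau},\qquad\operatorname{AGM}\Big(\alpha_o,\sqrt{\alpha_o^2-\alpha_e^2}\Big)=\frac\Omega2.$$

A relation of the first kind, between the slopes and the pole of $C(t)$, was obtained in [4] from a sum over Dyck paths. The second relation brings in the level spacing, and the two together fix both slopes.

The proof of Corollary 1 also applies, with $\tau=0$, to the free scalar on $S^3$ and to thermal AdS with integer $2\Delta$, both studied in [4]. Their weights are even, have no mass at $0$, and have tails $|x|^pe^{-\beta\Omega|x|/2}$. For small $q$, (21) gives $\alpha_o\approx\Omega/2$ and $\alpha_e^2\approx4\Omega^2q$, in agreement with the small-radius formula of [4].

For the operator studied in [1], we can also find the intercepts.

**Proposition 1.** *For the quartic potential, $O=\operatorname{Tr}M^2$ and $s=1/2$,*

$$b_n=\begin{cases}\alpha_o(n+1)+O(1/n),&n\text{ odd},\\ \alpha_e(n+2)+O(1/n),&n\text{ even}.\end{cases}$$

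*Proof.* The weight is a constant times $\tilde w(x)\big(1+O(e^{-c|x|})\big)$, where $\tilde w(x)=x^3/\sinh(\kappa x/2)$. By Lemma 4 in the Appendix, $b_n[w]/b_n[\tilde w]=1+O(e^{-c'n})$.

The correlator of $\tilde w$ is proportional to $\partial_t^2\operatorname{sn}^2(\alpha_ot,\tilde k)$. Stieltjes' continued fraction for the Laplace transform of $\operatorname{sn}^2$ [5] has partial denominators $z^2+(2j+2)^2(1+\tilde k^2)$ and partial numerators $-2j(2j+1)^2(2j+2)\tilde k^2$. Therefore, up to errors exponentially small in $j$,

$$b_{2j}^2+b_{2j+1}^2=(2j+2)^2(\alpha_o^2+\alpha_e^2),\qquad b_{2j-1}^2b_{2j}^2=2j(2j+1)^2(2j+2)\alpha_o^2\alpha_e^2.$$

Put $\Delta_j=b_{2j+1}^2-\alpha_o^2(2j+2)^2$. Eliminating $b_{2j}$ and using Corollary 1 gives

$$\Delta_j=\big(\tilde k^2+o(1)\big)\Delta_{j-1}+O(1).$$

Since $\tilde k<1$, the sequence $\Delta_j$ is bounded. This proves the odd case, and the first relation then gives the even case. ∎

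### C. More than two branches

**Corollary 2.**

*(a) If $\nu$ is rational with reduced denominator $J$, then $(a_n,b_n)/n$ converges along each residue class modulo $J$, and the $J$ limits are distinct.*

*(b) If $\nu$ is irrational, the limit points of $b_n/n$ fill the interval $[\Omega B(\kappa/2),\Omega B(0)]$.*

*(c) Take the quartic potential, $O=\operatorname{Tr}M^2$, $s=0$ and $\beta=2(J-2)\tau$. Then $b_n$ alone has exactly $J$ distinct slopes whenever $3\le J<(1+e^{\Omega\tau})/2$. This holds at every coupling for $3\le J\le12$, and at weak enough coupling for any $J\ge3$.*

*Proof.* We have $B(y)=B(y')$ only if $y'\equiv\pm y\pmod\kappa$. By (6) and (8), $A(-y)-A(y)=(\log B^2)'(y)$, which is nonzero unless $y\equiv-y$. So $(A,B)$ is injective on the circle, which proves (a). Part (b) holds because the orbit of an irrational rotation is dense.

In (c), $u=2\Omega\tau$, $\kappa=Ju$ and $y_n=(n+1)u+y_0$. Two of the slopes coincide only if $2y_0\in u\mathbb Z$. It therefore suffices to show that $-u/2<y_0<0$.

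The function $Z(y)+Z(u-y)-1/J$ equals $\tilde Z(u)>0$ at $y=0$. At $y=-u/2$ it equals $Z(3u/2)-Z(u/2)-1/J$. The translates of $[u/2,3u/2]$ by $\kappa\mathbb Z$ are disjoint and avoid $(-u/2,u/2)$. Hence

$$Z(3u/2)-Z(u/2)\le\int_{|y|\ge u/2}\frac{dy}{4\cosh^2(y/2)}=\frac2{1+e^{\Omega\tau}}<\frac1J.$$

So the root $y_0$ of (11) lies in $(-u/2,0)$. Finally, $\Omega\tau=\pi K'/K$ exceeds $\pi$ by (18), and it diverges as $g\to0$. ∎

For example, the ordinary thermal two-point function of $\operatorname{Tr}M^2$ has three linear branches at $\beta=2\tau$.

## VI. Krylov complexity beyond the radius of convergence

In [1] the complexity was considered reliable only up to half the convergence radius of the correlator. In the ground state this time is $\tau$. No such restriction is needed on the real axis.

Put $\tau_*=\tau$ in the ground state, and $\tau_*=\tau+\frac\beta2\min(s,1-s)$ in the thermal state. Normalize $w$ to have mass one.

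**Theorem 4.** *The complexity $C_K$ has period $2\pi/\Omega$ and extends holomorphically to the strip $|\operatorname{Im}t|<\tau_*$. For every $0<\sigma<2\Omega\tau_*$ and all real $t$,*

$$\sum_{k\ge n}|\phi_k(t)|^2\le M_\sigma\cosh^2\frac{\pi^2}{2\sigma}\,\tanh^{2n}\frac{\pi^2}{2\sigma},\qquad C_K(t)\le\frac{M_\sigma}4\sinh^2\frac{\pi^2}\sigma.$$

*Proof.* By Lemma 2, $M_\sigma<\infty$. A shift of $t$ by $2\pi/\Omega$ multiplies every $\phi_n$ by $e^{2\pi i\chi}$. This gives periodicity, and we may assume $|\Omega t|\le\pi$. The first bound is then (5), and summing it over $n\ge1$ gives the second.

For real $t$ we have $C_K(t)=\sum_nn\,\phi_n(t)\phi_n(-t)$. By (5), this series of holomorphic functions converges locally uniformly for $|\operatorname{Im}\Omega t|<\sigma/2$. Now let $\sigma$ increase to $2\Omega\tau_*$. ∎

The operator is thus exponentially localized on the Krylov chain, uniformly in time, although $b_n$ grows linearly. The series (4) computes the complexity at every real time with an exponentially small truncation error.

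Since $C_K$ is even and periodic, its first peak occurs no later than $\pi/\Omega$. For the quartic potential, $\Omega\tau/\pi=K'/K$ tends to $1$ at strong coupling and diverges at weak coupling. The agreement of the first peak with $\tau$, noticed in [1], therefore fails at weak coupling.

## VII. Discussion

The Lanczos slopes of planar 1-MQM are fixed by the temperature, the inner product, and two classical quantities of the Fermi orbit. The operator affects only the phase in (19). The number of branches is the denominator of $\nu$, which compares the decay rates of the two tails of the spectral weight. Neither the linear growth nor the splitting requires chaos.

Our results take $N\to\infty$ before $n\to\infty$, and they assume that the operator has definite parity. Apart from Proposition 1, the error terms are only $o(n)$. At finite $N$ the transition frequencies no longer form a lattice, and our method does not apply. Even for the single quartic oscillator, Du and Huang [13] list the growth rate at fixed coupling as open.

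## Appendix: Proof of Theorem 1

We first show that the polynomials of degree near $n$ see the weight only where $|x|$ is comparable to $n$. There we approximate $w/w^0$ by a rational function of $x/n$, and treat each of its linear factors exactly. That such factors translate finite-gap Jacobi matrices along their isospectral torus is classical [14]. We derive the form we need.

### 1. Localization and comparison

Let $X\subset\mathbb Z+\chi$ contain all sufficiently large positive sites. Put $e(x)=e^{-\kappa_\pm|x|}$ for $\pm x\ge0$; in case (ii) take $\kappa_\pm=u$. Choose $\varepsilon>0$ small and $L$ large, depending only on $\kappa_\pm$. In case (i) we also require $E\subset\{\varepsilon\le|x|\le L\}$. Let

$$I_n=\{x\in X:\varepsilon n\le|x|\le Ln\}.$$

Call a sequence of nonnegative weights $W_n$ on $X$ *admissible* if, for some $D$ and all large $n$,

$$W_n(x)\le(n+|x|)^De(x)\ \text{ on }X,\qquad W_n(x)\ge n^{-D}e(x)\ \text{ for }|x|\le Ln.$$

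A fixed weight as in Theorem 1 is admissible on its support. Below, $k$ is a fixed integer, $n$ is large, and $c>0$ is independent of $n$.

**Lemma 3.** *Let $W_n$ be admissible and let $\pi_{n+k}$ be its orthonormal polynomial. For every fixed $D'$,*

$$\sum_{x\in X\setminus I_n}(n+|x|)^{D'}\pi_{n+k}(x)^2e(x)\le e^{-cn}.$$

*Proof.* On the lattice, the indicator of a site $y$ is $\mathbf 1_y(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{it(x-y)}dt$. Apply Lemma 1 with $\sigma=\frac12\min\kappa_\pm$, and put $\lambda=\tanh(\pi^2/2\sigma)<1$. Then

$$|W_n(y)\pi_{n+k}(y)|=|\langle\pi_{n+k},\mathbf 1_y\rangle|\le\operatorname{dist}(\mathbf 1_y,\Pi_{n+k})\le n^{O(1)}\lambda^n.$$

The sites with $|y|<\varepsilon n$ therefore contribute at most $n^{O(1)}\lambda^{2n}e^{\varepsilon n\max\kappa_\pm}$. This is exponentially small if $\varepsilon$ is small.

For the far region, choose $n+k+1$ consecutive sites of $X$ in $[0,2n]$. At these sites $|\pi_{n+k}|\le W_n^{-1/2}\le n^{O(1)}e^{\kappa_+n}$. For $|x|\ge2n$, Lagrange interpolation gives

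$$|\pi_{n+k}(x)|\le n^{O(1)}e^{\kappa_+n}\frac{(4|x|)^{n+k}}{(n+k)!}\le n^{O(1)}\Big(\frac{C|x|}n\Big)^{n+k},$$

where $C$ depends only on $\kappa_+$. Against $e(x)$, the sum over $|x|>Ln$ is exponentially small if $L$ is large. ∎

**Lemma 4.** *Let $W_n$ and $W_n'$ be admissible, with $|W_n'/W_n-1|\le\epsilon_n\le\frac12$ on $I_n$. Put $\tilde\epsilon_n=\epsilon_n+e^{-cn}$. Then*

$$\frac{h_{n+k}[W_n']}{h_{n+k}[W_n]}=1+O(\tilde\epsilon_n),\qquad a_{n+k}[W_n']-a_{n+k}[W_n]=O\big(n\sqrt{\tilde\epsilon_n}\big).$$

*For large $n$, the implied constants depend only on $L$.*

*Proof.* Let $P,P'$ be the two monic polynomials and $h,h'$ their squared norms. Minimality and Lemma 3 give

$$h'\le\|P\|_{W_n'}^2\le(1+\tilde\epsilon_n)h.$$

Exchanging the two weights proves the first claim.

By orthogonality, $\|P-P'\|_{W_n'}^2=\|P\|_{W_n'}^2-h'=O(\tilde\epsilon_n)h'$. By Lemma 3 we may restrict the sums (3) to $I_n$, where $|x|\le Ln$. Cauchy–Schwarz then gives the second claim. ∎

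### 2. Missing sites

**Lemma 5.** *Let $w$ be a fixed admissible weight, let $y\in X$, and put $w'=(x-y)^2w$. Then $b_n[w']/b_{n+1}[w]\to1$ and $a_n[w']-a_{n+1}[w]=o(n)$.*

*Proof.* The polynomial $(x-y)P_n[w']$ has the least $w$-norm among monic polynomials of degree $n+1$ that vanish at $y$. Its squared norm is $h_n[w']$.

Let $P=P_{n+1}[w]$, and use $P-P(y)$ as a competitor. By Lemma 3,

$$h_{n+1}[w]\le h_n[w']\le h_{n+1}[w]+P(y)^2\sum_xw(x)=h_{n+1}[w]\big(1+O(e^{-cn})\big).$$

This proves the claim for $b_n$. By orthogonality it also gives $\|(x-y)P_n[w']-P\|_w^2=O(e^{-cn})h_{n+1}[w]$. The claim for $a_n$ follows as in Lemma 4. ∎

Suppose that $w$ vanishes at the sites $x_1,\dots,x_r$. Define $\hat w=w/\prod_i(x-x_i)^2$ away from these sites, and $\hat w=1$ at them. Then $\hat w$ is positive and has exponent $p-2r$. By $r$ applications of Lemma 5, the coefficients of $w$ at index $n$ are asymptotically those of $\hat w$ at index $n+r$.

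This accounts for both terms involving $r$ in (13). It remains to prove (i) for $r=0$.

### 3. One linear factor

Say that $W_n$ *has phase $v$* if, for every fixed $k$,

$$\frac{a_{n+k}[W_n]}n-A\big((n+k)u+v\big)\to0,\qquad\frac{b_{n+k}[W_n]}n-B\big((n+k)u+v\big)\to0.$$

**Lemma 6.** *There is $z_0>L$ with the following property. Let $W_n$ be admissible and supported in $|x|\le Ln$, and let $z\ge z_0$. Then $W_n$ has phase $v$ if and only if $(z-x/n)W_n$ has phase $v+\delta(z)$.*

*Proof.* Rescale $x$ by $n$, so that all recurrence coefficients are bounded by $L$. Primes refer to the weight multiplied by $z-x$. Put $R_j=P_{j+1}(z)/P_j(z)$ and $S_j=b_j^2/R_{j-1}$. Orthogonality gives the Christoffel relations

$$(z-x)P_j'=R_jP_j-P_{j+1},\qquad h_j'=R_jh_j,\qquad P_j=P_j'-S_jP_{j-1}'.$$

Hence

$$z-a_j=R_j+S_j,\quad b_j^2=R_{j-1}S_j,\quad z-a_j'=R_j+S_{j+1},\quad b_j'^2=R_jS_j.\tag{22}$$

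By minimality, $R_j=h_j'/h_j$ lies in $[z-L,z+L]$.

We now solve (22) on the torus. Let $\delta=\delta(z)$, which is small and positive, and define

$$R(y)=Z(y+u)-Z(y+\delta)-\zeta(u)+\zeta(\delta)=\frac{\theta(u-\delta)}{\theta(u)\theta(\delta)}\,\frac{\Theta(y+u+\delta)\Theta(y)}{\Theta(y+u)\Theta(y+\delta)},$$

$$S(y)=Z(y+\delta)-Z(y)-\zeta(u)+\zeta(u-\delta)=\frac{\theta(\delta)}{\theta(u)\theta(u-\delta)}\,\frac{\Theta(y+u)\Theta(y+\delta-u)}{\Theta(y+\delta)\Theta(y)}.$$

In each line the two expressions are elliptic in $y$, with the same poles and residues and a common zero, so they are equal. The additive forms, with (6) and (10), give

$$z-A(y)=R(y)+S(y),\qquad z-A(y+\delta)=R(y)+S(y+u).$$

The product forms, with (8), give

$$B(y)^2=R(y-u)S(y),\qquad B(y+\delta)^2=R(y)S(y).$$

Thus $R(ju+v)$ and $S(ju+v)$ solve (22), with unprimed coefficients of phase $v$ and primed coefficients of phase $v+\delta$. Also $R(y)=z+O(1)$ uniformly in $y$. Choose $z_0$ so that $R_j\ge2L$ and $R(y)\ge2L$.

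From (22),

$$R_j=z-a_j-\frac{b_j^2}{R_{j-1}},\qquad R_j=z-a_j'-\frac{b_{j+1}'^2}{R_{j+1}}.$$

Let $d_k=\limsup_n|R_{n+k}-R((n+k)u+v)|$, which is bounded in $k$. If the unprimed weight has phase $v$, the first recursion gives $d_k\le d_{k-1}/4$. If the primed weight has phase $v+\delta$, the second gives $d_k\le d_{k+1}/4$. In either case $d_k=0$ for all $k$. Equation (22) then gives the phase of the other weight. ∎

### 4. Conclusion

Let $r=0$, and let $w^0_n$ be the restriction of $w^0$ to $|x|\le Ln$. By (9) and Lemma 4, $w_n^0$ has phase $\chi\kappa$.

Consider rational functions $Q(x)=c_0\prod_i(z_i-x)^{\pm1}$ with $c_0>0$ and $z_i\ge z_0$. By Lemma 6 and (12), the weight $Q(x/n)w_n^0(x)$ has phase

$$\chi\kappa+\int\log Q\,d\eta.\tag{23}$$

The functions $\log Q$ are dense in $C[-L,L]$. Indeed, they form an additive group. For $z>z_0$ and real $t$, its closure contains

$$\frac t{z-x}=\lim_{j\to\infty}j\big[\log(z+t/j-x)-\log(z-x)\big].$$

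The functions $1/(z-x)$ have dense span, because a measure that annihilates them has all its moments zero.

Let $F$ be a positive continuous function on $[-L,L]$ that equals $C_\pm|x|^p$ for $\pm x\ge\varepsilon$. By hypothesis,

$$\frac{w(x)}{n^pF(x/n)\,w^0(x)}\to1\quad\text{uniformly on }I_n.$$

By (12),

$$\int\log F\,d\eta=\log(C_-/C_+)+py_0.$$

Given $\epsilon>0$, choose $Q$ with $|\log Q-\log F|\le\epsilon$. Apply Lemma 4 to $w$ and $n^pQ(x/n)w_n^0$. By (23), and since $A$ and $B$ are Lipschitz,

$$\limsup_n\left(\Big|\frac{a_n[w]}n-A(nu+v)\Big|+\Big|\frac{b_n[w]}n-B(nu+v)\Big|\right)=O(\sqrt\epsilon),$$

where $v=\chi\kappa+\log(C_-/C_+)+py_0$. Letting $\epsilon\to0$ proves (i).

For (ii), use Lemma 5 to fill any missing sites of $\{0,1,2,\dots\}+\chi$. Take the Meixner weight $w^0=e^{-ux}$ as the reference. Its coefficients are $a_n[w^0]=nA+O(1)$ and $b_n[w^0]=nB$, with the constants $A=\coth(u/2)$ and $B=1/(2\sinh(u/2))$.

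In Lemma 6, take $R$ and $S$ to be the larger and smaller roots of $T^2-(z-A)T+B^2=0$. The same contraction argument shows that each factor $(z-x/n)^{\pm1}$ preserves the limits $A$ and $B$. The approximation argument is unchanged. ∎
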